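\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage{hyperref}

\def\bA{\mathbb{A}}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cZ{\mathcal{Z}}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GZ}{GZ}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The HHMP decomposition and a one-step degeneration of torus orbits in flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z\subset\Fl(n)$ be the torus orbit closure of a generic flag. Lian degenerated $Z$ to a union of Richardson varieties whose moment polytopes are the cells of the Harada-Horiguchi-Masuda-Park decomposition of the permutohedron. We give a short, elementary proof of this theorem. We multiply the $(i,j)$ entry of a matrix representing the flag by $t^{ij}$, and find the ideal of the limit at $t=0$ by exchanging two indices in a Pl\"ucker monomial. The same computation shows that the limit is reduced.
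\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, and let the diagonal torus $T=(\bC^*)^n$ act on the variety $\Fl(n)$ of complete flags in $\bC^n$. Call a flag \emph{generic} if none of its Pl\"ucker coordinates vanishes, and let $Z$ be the $T$-orbit closure of such a flag. In the notation of \S\ref{sec:prelim}, Anderson-Tymoczko proved the following.

\begin{thm}\cite{at}\label{at_formula}
In $H^*(\Fl(n))$,
\[
[Z]=\sum_{w\in S_{n-1}}\sigma_{\iota(w)}\sigma_{\overline{\iota}(w_0w)}.
\]
\end{thm}

Harada-Horiguchi-Masuda-Park \cite{hhmp} cut the permutohedron into polytopes $\GZ(\lambda,w)$, one for each summand. Lian \cite{lian} explained both results by a degeneration of $Z$ inside $\Fl(n)$. Our aim is to give a simpler proof of his theorem, in the following form.

\begin{thm}\label{main}
Represent a generic flag by a matrix $(a_{ij})$ with no zero entries, and let $Z$ be its orbit closure. The orbit closures of the flags represented by
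\[
A(t)=(a_{ij}t^{ij})
\]
give an embedded toric degeneration of $Z\subset\Fl(n)$ as $t\to0$. The special fiber is reduced, and its irreducible components $Z_w$ are the orbit closures of explicit flags $\cL_w$, one for each $w\in S_{n-1}$. In particular, each $Z_w$ has multiplicity $1$. Moreover:
\begin{enumerate}
\item (Theorem \ref{FM=GZ}) For every weight $\lambda$, the flag matroid polytope $\FM(\lambda,\cL_w)$ is the cell $\GZ(\lambda,w)$ of the HHMP decomposition.
\item (Theorem \ref{richardson}) $Z_w$ is a Richardson variety, and $[Z_w]=\sigma_{\iota(w)}\sigma_{\overline{\iota}(w_0w)}$.
\end{enumerate}
\end{thm}

Every generic flag is represented by such a matrix. Indeed, the first column of any representative has no zero entries, and we may add multiples of it to the other columns.

The idea of the proof is as follows. In each degree and weight, the ideal of an orbit closure is the kernel of a single linear functional. The limit of this functional is supported on the monomials that vanish to the lowest order in $t$. For $A(t)$, the order of vanishing is a sum of binomial coefficients, and one exchange of indices finds its minimizers (Lemma \ref{key}). This gives the components, their multiplicities, and the absence of other components all at once.

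We know of two earlier proofs. Lian degenerates one matrix entry at a time and locates the $Z_w$ in the successive limits. He computes their polytopes by an induction on rank inequalities. He then rules out further components using the decomposition theorem of \cite{hhmp} and the correspondence between toric degenerations and polyhedral subdivisions. Knutson-Sanchez-Sherman-Bennett \cite{kss} degenerate Lusztig varieties, in all Lie types, to reduced unions of Richardson varieties. This covers those generic orbit closures that are Lusztig varieties, and much more. Their proof rests on a Cohen-Macaulay degeneration of double Schubert varieties, Kleiman transversality, and a $K$-theoretic test for flatness. Our argument is confined to the setting of Theorem \ref{main}, but needs none of these tools. We quote only the standard facts on Richardson varieties and flag matroid polytopes stated in \S\ref{sec:prelim}.

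Several ideas are borrowed. Scaling matrix entries so that antidiagonal terms dominate, and matching these terms with Gelfand-Zetlin patterns, comes from the toric degeneration of $\Fl(n)$ itself \cite{gl,km}. Ideals with one-dimensional graded quotients, and the sorting of monomials by exchanges, are treated by Sturmfels \cite[Chapters 10 and 14]{sturmfels}. Step 2 of Lemma \ref{key} is a discrete version of the recursion by which \cite{hhmp} assigns a cell to a point. Explicit height functions for the HHMP decomposition already appear in \cite{kss}. Its cells were recognized as Bruhat interval polytopes \cite{tw} by Nadeau-Tewari \cite{nt}, and the union of the $Z_w$ is studied by Nadeau-Spink-Tewari \cite{nst}.

Notation is fixed in \S\ref{sec:prelim} and \S\ref{sec:hhmp}. The special fiber is computed in \S\ref{sec:degen}. Parts (1) and (2) of Theorem \ref{main} are proved in \S\ref{sec:fmp} and \S\ref{sec:at}, and \S\ref{sec:grass} records a consequence for Grassmannians.

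\section{Preliminaries}\label{sec:prelim}

\subsection{Permutations}

For $I\subset[n]=\{1,\ldots,n\}$, put
\[
y_s(I)=\#\{i\in I: i\ge s\}.
\]
Thus $y_1(I)=|I|$, and $y_s(I)-y_{s+1}(I)$ is $1$ if $s\in I$ and $0$ otherwise.

We write permutations as words, and set $u[k]=\{u(1),\ldots,u(k)\}$. For $w\in S_{n-1}$ and $s\in[n-1]$, let $r_s=r_s(w)$ be the position of the letter $s$ once all smaller letters have been erased from $w$. The map $w\mapsto(r_1,\ldots,r_{n-1})$ is a bijection onto the integer vectors with $1\le r_s\le n-s$.

\begin{defn}\label{def:B}
Let $\cB_w$ be the set of $I\subset[n]$ such that, for all $s\in[n-1]$,
\[
s\in I\ \Longrightarrow\ y_s(I)\ge r_s,\qquad\qquad s\notin I\ \Longrightarrow\ y_s(I)\le r_s.
\]
\end{defn}

\begin{ex}\label{ex:B}
Let $n=3$. For $w=12$ we have $(r_1,r_2)=(1,1)$, and $\cB_w$ omits only $\{2,3\}$. For $w=21$ we have $(r_1,r_2)=(2,1)$, and $\cB_w$ omits only $\{1\}$.
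\end{ex}

Let $w_0\in S_{n-1}$ be the longest element. Define elements of $S_n$ by
\begin{align*}
u_w=\iota(w)&=(w(1),\ldots,w(n-1),n),\\
v_w&=(n,w(1),\ldots,w(n-1)),\\
\overline{\iota}(w)&=(1,w(1)+1,\ldots,w(n-1)+1).
\end{align*}
Their lengths satisfy $\ell(v_w)-\ell(u_w)=n-1$.

Erase the letters smaller than $s$ from $u=u_w$. The first $k$ letters of $u$ become the first $y_s(u[k])$ letters of the shorter word, in which $s$ has position $r_s$. For $v=v_w$ the position is $r_s+1$. Hence, for $s\in[n-1]$ and $k\in[n]$,
\begin{equation}\label{eq:uv}
s\in u[k]\iff y_s(u[k])\ge r_s,\qquad\qquad s\in v[k]\iff y_s(v[k])>r_s.
\end{equation}
In particular, $u_w[k]$ and $v_w[k]$ belong to $\cB_w$.

\subsection{Pl\"ucker coordinates and orbit closures}\label{sec:plucker}

An invertible matrix $A$ represents the flag $\cL$ whose subspace $L_k$ is spanned by the first $k$ columns. For non-empty $I\subset[n]$, let $p_I$ be the minor in the rows $I$ and the first $|I|$ columns. These coordinates embed $\Fl(n)$ in $\bP=\prod_{k=1}^{n}\bP(\bigwedge^k\bC^n)$, whose last factor is a point. The \emph{support} of a flag is the set of $I$ with $p_I\neq0$, together with the empty set.

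Let $R=\bC[p_I]$ be the polynomial ring, and write $e_I=\sum_{i\in I}e_i$. The \emph{degree} $d$ of a monomial $p_{I_1}\cdots p_{I_N}$ consists of the multiset of sizes $|I_a|$ and the weight $\mu=\sum_a e_{I_a}$. This gives a grading $R=\bigoplus_d R_d$, where $d$ runs over the degrees of monomials. The ideal of a $T$-stable subvariety of $\bP$ is homogeneous for this grading, and $T$ acts on each $R_d$ by a character. So the ideal of the orbit closure of a point $q\in\bP$ is
\begin{equation}\label{eq:orbit}
\bigoplus_d\ \{f\in R_d: f(q)=0\}.
\end{equation}

\subsection{Schubert and Richardson varieties}

For $u,v\in S_n$, let $X_u^v\subset\Fl(n)$ be defined by the conditions
\[
\dim(L_k\cap\langle e_s,\ldots,e_n\rangle)\ge y_s(u[k]),\qquad
\dim(L_k\cap\langle e_1,\ldots,e_{s-1}\rangle)\ge k-y_s(v[k])
\]
for all $k,s\in[n]$. The conditions on the left define a Schubert variety, whose class is denoted $\sigma_u$. Those on the right define an opposite Schubert variety of class $\sigma_{v^\vee}$, where $v^\vee(i)=n+1-v(i)$. Note that $v_w^\vee=\overline{\iota}(w_0w)$. If the \emph{Richardson variety} $X_u^v$ is non-empty, then it is reduced and irreducible, of dimension $\ell(v)-\ell(u)$ and class $\sigma_u\sigma_{v^\vee}$; see \cite{richardson} and \cite[\S1.3]{brion}.

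In the first $k$ columns of $A$, a set $S$ of rows has rank $\max|I\cap S|$, where $I$ runs over the $k$-sets in the support. The two dimensions above are therefore $\min y_s(I)$ and $k-\max y_s(I)$. Thus a flag lies in $X_u^v$ if and only if, for all $k,s\in[n]$, every $k$-set $I$ in its support satisfies
\begin{equation}\label{eq:gale}
y_s(u[k])\le y_s(I)\le y_s(v[k]).
\end{equation}

\subsection{Flag matroid polytopes}

Fix real numbers $\lambda_1\ge\cdots\ge\lambda_n\ge\lambda_{n+1}=0$. The \emph{flag matroid polytope} of a flag $\cL$ is the Minkowski sum
\begin{equation}\label{eq:FM}
\FM(\lambda,\cL)=\sum_{k=1}^n(\lambda_k-\lambda_{k+1})\conv\{e_I: |I|=k,\ p_I(\cL)\ne0\}.
\end{equation}
This agrees with the definition by rank inequalities in \cite{lian}, because the base polytope of a sum of polymatroid rank functions is the sum of their base polytopes \cite{edmonds}. For $\lambda=(n-1,\ldots,1,0)$, it is the moment map image of $\overline{T\cdot\cL}$ \cite{gs}.

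\section{The HHMP decomposition}\label{sec:hhmp}

A \emph{Gelfand-Zetlin pattern} is a real array $x=(x^s_i)$, with rows $s=1,\ldots,n$ and $1\le i\le n+1-s$, such that $x^s_i\ge x^{s+1}_i\ge x^s_{i+1}$. The entry $x^s_i$ is called $x_{i,i+s-1}$ in \cite{lian}. Define $\Phi(x)\in\bR^n$ by
\[
\Phi(x)_s=\sum_i x^s_i-\sum_i x^{s+1}_i,
\]
where row $n+1$ is empty.

\begin{defn}
Let $P(\lambda,w)$ be the set of patterns with first row $(\lambda_1,\ldots,\lambda_n)$ that satisfy, for all $s\in[n-1]$,
\begin{equation}\label{eq:face}
x^{s+1}_i=x^s_i\quad(1\le i<r_s),\qquad\qquad x^{s+1}_i=x^s_{i+1}\quad(r_s<i\le n-s).
\end{equation}
Set $\GZ(\lambda,w)=\Phi(P(\lambda,w))$.
\end{defn}

The polytopes $\GZ(\lambda,w)$ are the cells of the HHMP decomposition \cite{hhmp}. We will use only their definition.

\section{The toric degeneration}\label{sec:degen}

\subsection{Orders of vanishing}

The terms of the minor $p_I(A(t))$ correspond to bijections $\pi:I\to[\,|I|\,]$, and the term of $\pi$ has order $\sum_{i\in I}i\,\pi(i)$ in $t$. By the rearrangement inequality, the order is smallest only for the decreasing bijection $\pi(i)=y_i(I)$. So
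\[
p_I(A(t))=t^{h(I)}c_I(t),
\]
where $c_I$ is a polynomial with $c_I(0)=\pm\prod_{i\in I}a_{i,y_i(I)}\ne0$, and
\[
h(I)=\sum_{i\in I}i\,y_i(I)=\sum_{s=1}^n\ \sum_{i\in I,\ i\ge s}y_i(I)=\sum_{s=1}^n\binom{y_s(I)+1}{2}.
\]

For a monomial $m=p_{I_1}\cdots p_{I_N}$, put $h(m)=\sum_ah(I_a)$. Let $h_d$ be the least value of $h$ on monomials of degree $d$, and call the monomials attaining it \emph{minimal}. Call $m$ \emph{$w$-admissible} if every $I_a$ lies in $\cB_w$.

\begin{lem}\label{key}
Fix a degree $d$. For each $w\in S_{n-1}$, the set of $w$-admissible monomials of degree $d$ is either empty or equal to the set of minimal monomials of degree $d$. The second case occurs for at least one $w$.
\end{lem}

\begin{proof}
Given $m=p_{I_1}\cdots p_{I_N}$, let $Y_s$ be the multiset of the numbers $y_s(I_a)$. Split it into $Y_s^+$ and $Y_s^-$, coming from the factors with $s\in I_a$ and $s\notin I_a$, respectively. Reading inequalities elementwise, $m$ is $w$-admissible if and only if
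\begin{equation}\label{eq:adm}
Y_s^-\le r_s\le Y_s^+\qquad\text{for all }s\in[n-1].
\end{equation}
Call $m$ \emph{balanced} if $Y_s^-\le Y_s^+$ for all $s\in[n-1]$.

\emph{Step 1: minimal monomials are balanced.} An unbalanced monomial has factors $p_I,p_J$ with $s\in I\setminus J$ and $y_s(I)<y_s(J)$ for some $s$. Then $y_{s+1}(J)-y_{s+1}(I)\ge2$. So $J\setminus I$ has an element greater than $s$; let $s'$ be the least one. By this choice, $y_j(J)-y_j(I)$ is weakly increasing on the range $s<j\le s'$, and so is at least $2$ there.

Move $s$ from $I$ to $J$, and $s'$ from $J$ to $I$. This preserves the degree. It raises $y_j(I)$ by $1$ and lowers $y_j(J)$ by $1$ for $s<j\le s'$, and affects no other $j$. Hence $h$ changes by
\[
\sum_{s<j\le s'}\bigl(y_j(I)+1-y_j(J)\bigr)<0.
\]

\emph{Step 2: all balanced monomials of degree $d$ have the same multisets $Y_s$ and $Y_s^\pm$.} The degree specifies $Y_1$ and the weight $\mu$. If $m$ is balanced and $s\in[n-1]$, then $Y_s^+$ consists of the $\mu_s$ largest elements of $Y_s$. Lowering these by $1$ turns $Y_s$ into $Y_{s+1}$. The claim follows by induction on $s$.

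\emph{Step 3: conclusion.} Since $h(m)$ depends only on the $Y_s$, Steps 1 and 2 show that the minimal monomials are exactly the balanced ones. By \eqref{eq:adm}, a $w$-admissible monomial is balanced. By Step 2, if one balanced monomial of degree $d$ satisfies \eqref{eq:adm}, then all of them do. This proves the first assertion.

For the second, take a minimal monomial and put $r_s=\max(Y_s^-\cup\{1\})$. We have $Y_s^-\le n-s$ and $Y_s^+\ge1$. So $1\le r_s\le n-s$, and \eqref{eq:adm} holds.
\end{proof}

\subsection{The special fiber}

Let $C\subset\bA^1$ be the open set on which no $c_I(t)$ vanishes, and let $\cO$ be its coordinate ring. Then $0\in C$, and $1\in C$ because the flag of $A(1)$ is generic.

\begin{defn}
Let $\cL_w\in\bP$ be the point with $p_I=c_I(0)$ for $I\in\cB_w$ and $p_I=0$ otherwise. Let $Z_w=\overline{T\cdot\cL_w}$.
\end{defn}

This is a point of $\bP$ because $\cB_w$ contains a set $u_w[k]$ of each size $k$. That it is a flag is part of the next theorem.

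\begin{thm}\label{degen}
There is a $T$-stable closed subscheme $\cZ\subset\Fl(n)\times C$, flat over $C$, whose fiber over $t\ne0$ is the orbit closure of the flag of $A(t)$, and whose fiber over $0$ is the reduced union $\bigcup_{w\in S_{n-1}}Z_w$. In particular, $\cL_w$ is a flag with support $\cB_w$.
\end{thm}

\begin{proof}
For each $d$, consider the $\cO$-linear map $\psi_d:R_d\otimes\cO\to\cO$ given on monomials $m=p_{I_1}\cdots p_{I_N}$ by
\[
\psi_d(m)=t^{-h_d}\,m(A(t))=t^{h(m)-h_d}\prod_a c_{I_a}(t).
\]
A minimal monomial maps to a unit, so $\psi_d$ is a split surjection. The sum $K=\bigoplus_d\ker\psi_d$ is spanned by the homogeneous polynomials vanishing at $A(t)$. It is therefore an ideal containing the ideal of $\Fl(n)$, and it defines a $T$-stable subscheme $\cZ\subset\Fl(n)\times C$. The quotient $(R\otimes\cO)/K$ is free over $\cO$, so $\cZ$ is flat.

Because the $\psi_d$ split, the fiber over $t_0\in C$ is defined by $\bigoplus_d\ker(\psi_d|_{t=t_0})$. For $t_0\neq0$, this is the ideal \eqref{eq:orbit} of the orbit closure of the flag of $A(t_0)$.

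It remains to treat $t_0=0$. The functional $\psi_d|_{t=0}$ sends $m$ to $\prod_ac_{I_a}(0)$ if $m$ is minimal, and to $0$ otherwise. Evaluation at $\cL_w$ sends $m$ to the same product if $m$ is $w$-admissible, and to $0$ otherwise. By Lemma \ref{key}, evaluation at $\cL_w$ is either zero on $R_d$ or equal to $\psi_d|_{t=0}$, and the latter holds for some $w$. Hence
\[
\ker(\psi_d|_{t=0})=\bigcap_{w\in S_{n-1}}\{f\in R_d: f(\cL_w)=0\}.
\]
By \eqref{eq:orbit}, the special fiber is defined by the intersection of the prime ideals of the $Z_w$.
\end{proof}

\begin{ex}
Let $n=3$. The monomials $p_1p_{23}$, $p_2p_{13}$, $p_3p_{12}$ have the same degree, and $h$ takes the values $8,7,7$ on them. So $p_1p_{23}$ vanishes on the special fiber. This fiber is the union of the divisors $p_{23}=0$ and $p_1=0$ in $\Fl(3)$, in agreement with Example \ref{ex:B}.
\end{ex}

\section{GZ faces as flag matroid polytopes}\label{sec:fmp}

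\begin{thm}\label{FM=GZ}
If a flag $\cL$ has support $\cB_w$, then $\FM(\lambda,\cL)=\GZ(\lambda,w)$ for every $\lambda$.
\end{thm}

\begin{proof}
For $I\subset[n]$, let $x(I)$ be the array whose row $s$ consists of $y_s(I)$ ones followed by zeros. These arrays are exactly the Gelfand-Zetlin patterns with entries in $\{0,1\}$, and $\Phi(x(I))=e_I$.

In $x(I)$, the equation $x^{s+1}_i=x^s_i$ fails exactly when $s\in I$ and $i=y_s(I)$. The equation $x^{s+1}_i=x^s_{i+1}$ fails exactly when $s\notin I$ and $i=y_s(I)$. So $x(I)$ satisfies \eqref{eq:face} if and only if $I\in\cB_w$. We claim that
\[
P(\lambda,w)=\sum_{k=1}^n(\lambda_k-\lambda_{k+1})\conv\{x(I): |I|=k,\ I\in\cB_w\}.
\]
The theorem follows by applying $\Phi$ and comparing with \eqref{eq:FM}.

Every point of the right side has first row $\lambda$. It satisfies the interlacing inequalities and \eqref{eq:face}, because these are homogeneous and linear. Conversely, let $x\in P(\lambda,w)$. Form $x_\tau$ by replacing the entries greater than $\tau$ with $1$, and the others with $0$. Then $x=\int_0^{\lambda_1}x_\tau\,d\tau$. Each $x_\tau$ is a pattern satisfying \eqref{eq:face}. For $\lambda_{k+1}\le\tau<\lambda_k$, its first row has $k$ ones, so $x_\tau=x(I)$ for a $k$-set $I\in\cB_w$. Thus $x$ lies in the right side.
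\end{proof}

\section{The Anderson-Tymoczko formula}\label{sec:at}

\begin{thm}\label{richardson}
If a flag $\cL$ has support $\cB_w$, then $\overline{T\cdot\cL}=X_{u_w}^{v_w}$. This variety has dimension $n-1$ and class $\sigma_{\iota(w)}\sigma_{\overline{\iota}(w_0w)}$.
\end{thm}

\begin{proof}
Write $u=u_w$ and $v=v_w$, and let $I\in\cB_w$ have size $k$. We prove \eqref{eq:gale} by induction on $s$. For $s=1$, all three terms equal $k$. In passing from $s$ to $s+1$, each term drops by $0$ or $1$, so only an inequality that is an equality at $s$ needs attention. By Definition \ref{def:B} and \eqref{eq:uv}:
\begin{itemize}
\item if $y_s(u[k])=y_s(I)$ and $s\in I$, then the common value is at least $r_s$, so $s\in u[k]$;
\item if $y_s(I)=y_s(v[k])$ and $s\in v[k]$, then the common value exceeds $r_s$, so $s\in I$.
\end{itemize}
In both cases, the left term drops whenever the right one does. This proves \eqref{eq:gale}. Since $X_u^v$ is closed and $T$-stable, it contains $\overline{T\cdot\cL}$.

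For $k\in[n-1]$, the ratio $p_{u[k]}/p_{v[k]}$ is defined and non-zero at $\cL$. An element $z\in T$ multiplies it by $z_{w(k)}/z_n$. These $n-1$ characters are independent, so the orbit has dimension at least $n-1$. But $X_u^v$ is reduced and irreducible of dimension $\ell(v)-\ell(u)=n-1$, so it equals $\overline{T\cdot\cL}$. Its class is $\sigma_u\sigma_{v^\vee}=\sigma_{\iota(w)}\sigma_{\overline{\iota}(w_0w)}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{at_formula}]
Theorem \ref{degen} degenerates $Z$ to the reduced union of the $Z_w$. Theorems \ref{FM=GZ} and \ref{richardson}, applied to $\cL_w$, give (1) and (2). The $Z_w$ are distinct: by \eqref{eq:gale}, $u_w[k]$ is the $k$-set minimizing every $y_s$ among those $I$ for which $p_I$ does not vanish identically on $Z_w$. As they all have dimension $n-1$, they are the irreducible components of the special fiber. Flatness then gives $[Z]=\sum_w[Z_w]$, which is Theorem \ref{at_formula}.
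\end{proof}

\begin{rem}
The $Z_w$ are the same varieties as in \cite{lian}, where they are defined as orbit closures of matrices $A_w$. These matrices are built recursively, starting from a non-zero $1\times1$ matrix. The first row of $A_w$ is non-zero exactly in columns $r_1$ and $r_1+1$, and column $r_1+1$ has no other non-zero entry. Deleting this row and this column leaves the matrix $A'$ attached to $(r_2,\ldots,r_{n-1})$, with rows $2,\ldots,n$.

The minor $p_I(A_w)$ has a zero row if $1\in I$ and $|I|<r_1$, and a zero column if $1\notin I$ and $|I|>r_1$. In all other cases it is a non-zero scalar times $p_{I\setminus\{1\}}(A')$, where $p_\emptyset=1$. By induction, the flag of $A_w$ has support $\cB_w$. So Theorems \ref{FM=GZ} and \ref{richardson} apply to it as well.
\end{rem}

\section{Grassmannians}\label{sec:grass}

Let $\pi:\Fl(n)\to\Gr(k,n)$ be the projection. The subring of $R$ generated by the $p_I$ with $|I|=k$ is a sum of pieces $R_d$, and the proof of Theorem \ref{degen} treats each $d$ separately. Keeping only these degrees, we obtain an embedded toric degeneration of $\pi(Z)\subset\Gr(k,n)$ to the reduced union of the $\pi(Z_w)$. The images of dimension $n-1$ are described in \cite[\S7]{lian}.

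\end{document}
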